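\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\Po}{\mathbb{H}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\no}{\mathrm{no}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\KS}{\mathrm{KS}}
\DeclareMathOperator{\Lie}{Lie}
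\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\dv}{div}

\title{Atkin polynomials for arbitrary one-parameter families of abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bogo and Li described the non-ordinary locus of a non-compact genus-zero Kobayashi geodesic in a Hilbert modular variety by means of orthogonal polynomials. We prove such a description for every family of abelian varieties over a curve defined over a number field, at almost all primes where the non-ordinary locus is finite. The curve may be compact and of any genus, and neither endomorphisms nor positivity are required. The scalar product can be built from any non-zero solution of the Picard--Fuchs equation at any point of the base. Such a solution is in general not $p$-integral. We show that the orthogonal polynomials, scaled to be primitive, still reduce to the non-ordinary polynomial, at a larger index which we determine. The same holds for partial Hasse invariants, and in particular for the supersingular locus of Shimura curves.
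\end{abstract}

The supersingular $J$-invariants in characteristic $p$ are the roots of a polynomial over $\F_p$. Atkin, Kaneko and Zagier~\cite{KZ} showed that a single sequence of orthogonal polynomials over $\Q$ contains a lift of this polynomial for every $p>3$. Versions for other genus-zero groups are due to Tsutsumi~\cite{Ts}, Sakai~\cite{Sa} and Lane~\cite{Lane}. The most general result of this kind that we know is the following, stated over $\Q$ for simplicity.

\begin{theorem*}[Bogo--Li~\cite{BL}]
Consider a non-compact Kobayashi geodesic of genus zero in a Hilbert modular variety, and a Hauptmodul $J$ with its pole at a cusp. There is an explicit scalar product on $\Q[J]$ with the following property. If it is positive definite, then for all $p$ outside a finite set one of its monic orthogonal polynomials is $p$-integral and reduces to the polynomial of the non-ordinary values of $J$.
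\end{theorem*}

Bogo and Li prove the same for the zeros of each partial Hasse invariant, using the lifts constructed in~\cite{BLpHi}. They also give a formulation in terms of Pad\'e approximants, and point out that it can in principle be applied to other families whose Picard--Fuchs equations have integral solutions.

All these results depend on a cusp, where the holomorphic period has integral coefficients (see~\cite{BM,B}). A compact curve has no cusp, and a solution at a non-singular point usually has $p$ in the denominator from about the $p$-th coefficient on. The supersingular points of a compact Shimura curve can be found from polynomial solutions of a differential equation modulo $p$, as in the work of Ihara and Elkies (see~\cite{El}), but this is a construction in characteristic $p$. We show that integrality is not needed for a theorem of Atkin type, and that the hypotheses on the curve, on the endomorphisms and on the scalar product can all be removed.

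Let $X$ be a smooth projective geometrically connected curve over a number field $K$. Let $G\to X$ be a semi-abelian scheme whose generic fiber is an abelian variety of dimension $g$. By semistable reduction, every family of abelian varieties over a curve has this form after a finite base change. Let $J\colon X\to\pro^1$ be any non-constant function. If the reduction of $G$ modulo a prime $\fp\mid p$ has only finitely many non-ordinary fibers, put
\[
\no_\fp(J)=\prod_a(J-a)\in\overline{\F}_p[J],
\]
where $a$ runs over the distinct finite values of $J$ at the points with non-ordinary fiber.

Choose a non-zero differential $\omega$ of top degree on the generic fiber. At each pole $x$ of $J$ choose a non-zero period $\eta_x$ of $\omega$. If $G_x$ is abelian, this means \emph{any} non-zero formal solution at $x$, with algebraic coefficients, of the Picard--Fuchs equation of $\omega$. For the other fibers see Definition~\ref{def:per}. Put
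\begin{equation}\label{eq:Phi}
\Delta=\prod_{J(z)\ne\infty}\bigl(J-J(z)\bigr)^{-\ord_z\omega}\prod_{J(x)=\infty}\Nm_x(\eta_x),
\qquad
\Phi=-\frac1\Delta\frac{d\Delta}{dJ}=\sum_{l\ge0}\psi(J^l)J^{-l-1},
\end{equation}
where $\Nm_x$ is the norm from the completion of $K(X)$ at $x$ to $K(\!(J^{-1})\!)$. The linear form $\psi$ defines a scalar product $\langle f_1,f_2\rangle=\psi(f_1f_2)$ on $K[J]$. Call $m$ \emph{normal} if this product is non-degenerate on the polynomials of degree $<m$. For normal $m$ there is an orthogonal polynomial $A_m$ of degree $m$, unique up to a scalar. We scale it to be \emph{primitive}; over $\Q$ this means that its coefficients are coprime integers. None of these choices depends on a prime.

\begin{theorem}[Theorem~\ref{thm:main}, case (A)]\label{thm:intro1}
For all but finitely many primes $\fp$ at which the non-ordinary locus is finite, there are a normal index $m_\fp=O(p)$ and a constant $c\ne0$ with
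\[
A_{m_\fp}(J)\equiv c\cdot\no_\fp(J)\mod\fp .
\]
If the fibers of $G$ at the poles of $J$ are tori, then $m_\fp=\deg\no_\fp$, and the monic orthogonal polynomial of this degree is $\fp$-integral and reduces to $\no_\fp$.
\end{theorem}

The index $m_\fp$ can be read off from the continued fraction of $\Phi$, without knowing the number of non-ordinary points. In the presence of endomorphisms there is a finer statement.

\begin{theorem}[Theorem~\ref{thm:main}, case (B)]\label{thm:intro2}
Suppose that $G$ is not isotrivial and that an order in a number field $E$ of degree $g$ acts on $G$. Let $j$ be an embedding of $E$ that occurs once in $\Lie G$. Define polynomials $A_{j,m}$ by~\eqref{eq:Phi}, where $\omega$ is now a $1$-form in the $j$-eigenspace. Then for all but finitely many $\fp$ some $A_{j,m}$ reduces to a non-zero constant multiple of $\ph_{\fp,j}$, the polynomial of the finite values of $J$ at the zeros of the $j$-th partial Hasse invariant. If the poles of $J$ are cusps, then $m=\deg\ph_{\fp,j}$.
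\end{theorem}

For $E$ totally real, the two theorems apply to every curve over a number field in a Hilbert modular variety, geodesic or not, compact or not, at all but finitely many primes. In the situation of~\cite{BL} our scalar products are multiples of theirs (Section~\ref{sec:cusp}). For $E$ a CM field, Theorem~\ref{thm:intro2} applies to the unitary models of Shimura curves over totally real fields.

Away from the cusps the degree of $A_{m_\fp}$ usually drops modulo $\fp$. When $J$ is a Hauptmodul and the period vanishes at its pole, Theorem~\ref{thm:index} gives the drop exactly. Remark~\ref{rmk:monic} shows that the statement with monic polynomials is then false in general. For instance, on the compact Shimura curve of discriminant $6$ we find
\[
A_2=110656J^2-117832J+16031 .
\]
This reduces to $3J(J-1)$ modulo $23$ and to $-(J-1)$ modulo $7$. In both cases the roots are the finite supersingular values of $J$.

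The proof has three parts. In Section~\ref{sec:modp} we use Dwork's Frobenius structure to show that \emph{every} period, suitably scaled, is congruent to the Hasse invariant times a $p$-th power up to order $p^2$. This is far more than the $O(p)$ terms that we need. In the same section we bound the multiplicities of the zeros of the Hasse invariant independently of $p$, so that the logarithmic derivative loses none of them. The non-integrality of the period then appears as $O(p)$ additional poles of $\Phi$ of $p$-adic absolute value greater than $1$. In Section~\ref{sec:main} we show that a suitable Pad\'e denominator absorbs these poles in a factor that is constant modulo $p$. Section~\ref{sec:ex} contains examples. We do not make the finite set of excluded primes explicit.

\section{Families of abelian varieties and their periods}\label{sec:fam}

\subsection{Integral models}

Let $X$, $G$ and $J$ be as above, and let $\delta=\deg J$. Let $Y\subset X$ be the open set over which $G$ is abelian, and call the other points \emph{cusps}. We enlarge $K$ when convenient. In particular, the cusps and the poles of $J$ are $K$-rational, and the toric parts of the fibers are split. We treat two cases together.
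\begin{itemize}
\item[(A)] $G$ is arbitrary and $\cL=\det\Lie G$.
\item[(B)] $G$ is not isotrivial, and an order in a field $E$ of degree $g$ acts on $G$. We assume that $K$ contains the conjugates of $E$. Then $\Lie G=\bigoplus_i\cL_i$, where $i$ runs over the embeddings $E\to K$ and $\cL_i$ has rank $r_i\le2$. We fix $j$ with $r_j=1$ and put $\cL=\cL_j$.
\end{itemize}
In case (B), all $r_i$ are equal to $1$ if $E$ is totally real. The same is true if there is a cusp. Indeed, the rational cocharacters of the toric part of the fiber form an $E$-vector space, so this space has dimension one and the fiber is a torus.

Choose a finite set $S$ of rational primes such that $R=\mathcal{O}_K[S^{-1}]$ is principal and unramified over $\Z$, and $\delta\in R^\times$. After enlarging $S$, the curve $X$ extends to a smooth projective curve over $R$, the map $J$ to a finite flat map, and $G$ to a semi-abelian scheme. We keep the same letters for these extensions. We may assume that the cusps and the poles extend to pairwise disjoint sections, that $G$ is abelian outside the cusps, and that along each cusp it is an extension of an abelian scheme by a split torus. In case (B) we also extend the action of the order and invert its discriminant.

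For a prime $\fp\mid p$ of $R$, let $k$ be an algebraic closure of $R/\fp$, let $W=W(k)\supset R$, and let $L=W[1/p]$. We write $\sigma$ for the Frobenius of $W$, and a bar for reduction modulo $p$. ``For large $\fp$'' means outside a finite set that depends only on the data in characteristic zero. The letter $C$ denotes positive integers, not always the same, that do not depend on $\fp$.

\subsection{Periods}

Let $x$ be a section of $X$ over $R$ that is a cusp or lies in $Y$, and let $t$ be a local parameter along $x$. The $t$-adic completion of $G$ is that of its Raynaud extension, an extension of an abelian scheme $B$ by a split torus $T$ over $R[\![t]\!]$; see~\cite[Ch.~II, \S1]{FC}. If $x$ lies in $Y$, then $B=G$. Put $b=\dim B$ and $\cH=H^1_{\mathrm{dR}}(B^\vee)$. The module $\cH$ carries the Gauss--Manin connection and a surjection $\pi\colon\cH\to\Lie B$. We give $\Lie T=X_*(T)\otimes R[\![t]\!]$ the trivial connection, and define
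\[
\cV=\begin{cases}
\det\Lie T\otimes\bigwedge^b\cH&\text{in case (A)},\\
\cH_j&\text{in case (B), if $x$ lies in $Y$},\\
(\Lie T)_j&\text{in case (B), if $x$ is a cusp}.
\end{cases}
\]
The eigenspace $\cH_j$ has rank two. In each case $\cV$ has a connection and a natural surjection onto $\cL$, again denoted by $\pi$. We write $\cV_x$ for the fiber at $t=0$, and $\nabla$ for the action of $d/dt$. The same definitions apply to sections over $W$.

\begin{definition}\label{def:per}
For $v\in\cV_x\otimes K$ let $\widetilde v$ be the horizontal section over $K[\![t]\!]$ with value $v$ at $t=0$. The formal sections $y_v=\pi(\widetilde v)$ of $\cL$ are the \emph{periods at $x$}. They form a non-zero vector space $\Per_x$. If $\omega$ is a rational section of $\cL^{-1}$, the series $\omega(y_v)\in K(\!(t)\!)$ are the \emph{periods of $\omega$}.
\end{definition}

For $x$ in $Y$, the periods of $\omega$ are exactly the formal solutions of the minimal differential equation of the de Rham class of $\omega$. If $G_x$ is a torus, there is only one period up to scalars, and it generates $\cL$ over $R[\![t]\!]$.

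\begin{lemma}\label{lem:KS}
In case (B), the Kodaira--Spencer map $\KS_i\colon\ker(\pi|\cH_i)\to\cL_i\otimes\Omega^1_Y$ is non-zero for every $i$ with $r_i=1$. Hence $\dim\Per_x=2$ for $x$ in $Y$.
\end{lemma}

\begin{proof}
By Deligne~\cite[4.2.6, 4.2.9]{De}, the monodromy representation of the family is semisimple, and the identity component of the Zariski closure of its image is a semisimple group. The image lies in $\mathrm{GL}_2(E)$, so it acts faithfully on the $i$-eigenspace. If $\KS_i=0$, this two-dimensional representation is reducible. The monodromy is then abelian, hence finite, and the family is isotrivial by the theorem of the fixed part. This is excluded. Finally, $y_v=0$ means that $\widetilde v$ lies in $\ker\pi$, which now forces $v=0$.
\end{proof}

\subsection{Hasse invariants}

Extend $\sigma$ to $W[\![t]\!]$ and $L[\![t]\!]$ by $\sigma(t)=t^p$. We use the following standard facts; see~\cite{BBM,Oda} and~\cite[\S15]{Mu}. Over $W[\![t]\!]$ there are horizontal maps $F\colon\sigma^*\cH\to\cH$ and $V\colon\cH\to\sigma^*\cH$ with $FV=p$ and $VF=p$. We write $Fv$ for $F(1\otimes v)$. Modulo $p$ these maps are induced by the Frobenius and Verschiebung isogenies, so they are also defined over all of $Y_k$. Modulo $p$, every section $Fv$ is horizontal, and
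\begin{equation}\label{eq:FV}
\ker F=\operatorname{im}V=\sigma^*\ker\pi,\qquad \pi(Fv)=\pi(v)^{[p]},
\end{equation}
where $[p]$ is the $p$-th power map of the Lie algebra. On $\Lie T$ we put $F=1\otimes\sigma$, which also lifts the $p$-th power map.

We now define a power $q=p^\nu$, a line bundle $\cL'$, and a map
\[
h\colon\cL'^{\otimes q}\longrightarrow\cL\qquad\text{on }X_k .
\]
Along each section $x$ we also define a $\sigma^\nu$-semilinear map $\varphi\colon\cV'\to\cV$.

In case (A), let $q=p$, $\cL'=\cL$ and $\cV'=\cV$, and let $\varphi$ be induced by $F$. The \emph{Hasse invariant} $h$ is the determinant of the $p$-th power map of $\Lie G$. It vanishes exactly where the fiber is non-ordinary, by which we mean that its abelian quotient is non-ordinary.

In case (B), $F$ maps the $i$-eigenspace to the $\sigma i$-eigenspace. Let $\nu\ge1$ be minimal such that $j'=\sigma^{-\nu}j$ has $r_{j'}=1$, and define $\cL'$ and $\cV'$ with $j'$ in place of $j$. If $\nu=1$, let $\varphi=F$, and let $h$ be the component $\cL_{j'}^{\otimes p}\to\cL_j$ of the $p$-th power map. For totally real $E$ this is Goren's \emph{partial Hasse invariant}~\cite{Go}.

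If $\nu>1$ there are no cusps, and we follow Tian and Xiao~\cite{TX}. By~\eqref{eq:FV}, the map $F\colon\sigma^*\cH_i\to\cH_{\sigma i}$ is an isomorphism if $r_i=2$, and $F/p=V^{-1}$ is an isomorphism if $r_i=0$. Let $\varphi$ be $F$ on $\cH_{j'}$ followed by $\nu-1$ of these isomorphisms. Modulo $p$ it is defined over all of $X_k$ and kills $\ker\pi$, and we let $h$ be the map induced by $\pi\circ\varphi$.

In all cases $\varphi$ takes horizontal sections over $L[\![t]\!]$ to horizontal sections, and
\begin{equation}\label{eq:phih}
\pi(\varphi v)\equiv h\cdot\pi(v)^{q}\mod p .
\end{equation}
If $h\ne0$, then
\begin{equation}\label{eq:deg}
\deg\dv(h)=\deg\cL-q\deg\cL'\le Cq .
\end{equation}
In this case we put
\[
\mu_a=\sum_{J(z)=a}\ord_z h\quad(a\in k),\qquad f_\fp(J)=\prod_{\mu_a>0}(J-a),\qquad n_\fp=\deg f_\fp .
\]
Thus $f_\fp=\no_\fp$ in case (A), and $f_\fp=\ph_{\fp,j}$ in case (B). We write $\Per'_x$ for the space of periods defined by $\cV'$. By Lemma~\ref{lem:KS}, we always have $\dim\Per'_x=\dim\Per_x$.

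\section{Periods modulo $p$}\label{sec:modp}

\subsection{A truncated Dwork congruence}

We call a series over $L$ \emph{integral modulo $t^N$} if its coefficients in degrees $<N$ lie in $W$. The first part of the next proposition is Dwork's argument for enlarging a disc of convergence by Frobenius (see~\cite{Ka}), applied to truncated series.

\begin{proposition}\label{prop:dwork}
Let $x$ be a section over $W$ that is a cusp or lies in $Y$.
\begin{enumerate}
\item For $v\in\cV'_x$, the period $y_v$ is integral modulo $t^p$, the period $y_{\varphi v}$ is integral modulo $t^{pq}$, and
\[
y_{\varphi v}\equiv h\cdot y_v^{\,q}\mod(p,t^{pq}),
\]
where $y_v$ is truncated modulo $t^p$ on the right.
\item In case (A), let $v_1,\dots,v_b\in\cH_x$ lift a basis of the image of $F$ on $\cH_x/p\cH_x$. Put $v=\theta\otimes v_1\wedge\dots\wedge v_b$, where $\theta$ generates $\det X_*(T)$. Then $y_v$ is integral modulo $t^{p^2}$, and it is congruent to $h$ times a unit modulo $(p,t^{p^2})$.
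\end{enumerate}
\end{proposition}

\begin{proof}
1. The recursion for the coefficient of $t^l$ in $\widetilde v$ divides only by $l$. Hence $\widetilde v=u+t^pu^*$, where $u$ is defined over $W[\![t]\!]$ and $u^*$ over $L[\![t]\!]$. The section
\[
\varphi\widetilde v=\varphi u+t^{pq}\varphi u^*
\]
is horizontal and has value $\varphi v$ at $t=0$. Now apply $\pi$ and use~\eqref{eq:phih} for $u$.

2. Since $p\cH_x\subset F\cH_x$, we have $v_i=Fu_i$ with $u_i\in\cH_x$. By~\eqref{eq:FV}, the $\pi(u_i)$ form a basis of $\Lie B_x$. So $v=\varphi u$ for $u=\theta\otimes u_1\wedge\dots\wedge u_b$, and the constant term of $y_u$ is a unit. Part~1 gives the claim.
\end{proof}

\subsection{Multiplicities of Hasse invariants}

\begin{proposition}\label{prop:mult}
There is a constant $C$ such that, for large $\fp$, either $h=0$ or all zeros of $h$ on $X_k$ have order at most $C$. In case (B), $h\ne0$ for large $\fp$.
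\end{proposition}

\begin{proof}
\emph{Case (B).} This is Igusa's argument~\cite{Ig}. The map $h$ does not vanish at the cusps, since the fibers there are tori. Near a point of $Y_k$ choose a basis $e_1,e_2$ of $\cH_j$ with $\pi(e_1)=0$, and a section $u$ of $\cH_{j'}$ such that $\pi(u)$ generates $\cL'$. Then $\varphi u$ is horizontal and nowhere zero. In the bases $\pi(u)$ and $\pi(e_2)$ we regard $h$ as a function, and $\varphi u=\alpha e_1+he_2$. The equation $\pi(\nabla\varphi u)=0$ reads
\[
\alpha\cdot\KS_j+\frac{dh}{dt}+\beta h=0
\]
with $\beta$ regular. At a zero of $h$ the function $\alpha$ is a unit, so $\ord h\le1+\ord\KS_j$. By Lemma~\ref{lem:KS}, for large $\fp$ the reduction of $\KS_j$ is non-zero and its zeros have bounded order. Both claims follow.

\emph{Case (A).} The differential equation alone does not exclude a zero of order $p$. We exclude it by lifting to characteristic zero.

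Cover $Y$ by finitely many affine open sets $U$ with an \'etale coordinate $t$, on which $\cH$ and $\cL$ are free. On such a set, $\pi\colon\cV\to\cL$ is a section $s$ of the dual of $\cV=\bigwedge^g\cH$. On the total space of $\cH^{\oplus g}$ over $U$ consider the functions
\[
s_l(x;v_1,\dots,v_g)=(\nabla^ls)_x(v_1\wedge\dots\wedge v_g),\qquad l\ge0 .
\]
In any characteristic, if $v$ is a horizontal section with value $v_1\wedge\dots\wedge v_g$ at $x$, then $s_l$ is the $l$-th derivative of $s(v)$ at $x$. The total space is affine and of finite type over $R$. So the ideal generated by all $s_l$ is generated by $s_0,\dots,s_C$ for some $C$. Let $Z$ be its zero scheme.

For large $\fp$ the map $Z(W)\to Z(k)$ is surjective. Indeed, $Z_K$ is a finite union of smooth locally closed subvarieties. After finitely many primes are inverted, these extend to smooth subschemes that cover $Z$ as a set, and Hensel's lemma applies.

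Suppose now that $\ord_{x_0}h>C$ at some $x_0\in U(k)$. Choose local sections $e_1,\dots,e_g$ of $\cH$ over $U_k$ that lift a basis of $\Lie G$. The sections $Fe_i$ are horizontal, and $s(Fe_1\wedge\dots\wedge Fe_g)$ is $h$ times a unit. Hence
\[
\bigl(x_0;Fe_1(x_0),\dots,Fe_g(x_0)\bigr)\in Z(k).
\]
Lift this point to $(x;v_1,\dots,v_g)\in Z(W)$. All derivatives of the period $y_{v_1\wedge\dots\wedge v_g}$ vanish at $x$. Since $L$ has characteristic zero, this period is zero. Part~2 of Proposition~\ref{prop:dwork}, with the local parameter $t-t(x)$, gives $\ord_{x_0}h\ge p^2$. For large $\fp$ this is incompatible with~\eqref{eq:deg}, so $h=0$.

At each of the finitely many cusps $x$ the same argument applies, with $x$ fixed and with the affine space $\cH_x^{\oplus b}$ over $R$ in place of the total space of $\cH^{\oplus g}$.
\end{proof}

For totally real $E$ the Hasse invariant is, up to sign, the product of the partial ones. So for every curve in a Hilbert modular variety the non-ordinary locus is finite for large $\fp$.

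\subsection{Arbitrary periods}

\begin{proposition}\label{prop:any}
Let $x$ be a pole of $J$. For large $\fp$ with $h\ne0$, every non-zero $y\in\Per_x$ has a multiple $\lambda y$, with $\lambda\in L^\times$, that is integral modulo $t^{pq}$ and satisfies
\[
\lambda y\equiv h\cdot\zeta^q\mod(p,t^{pq}),\qquad \ord_x(h\cdot\zeta^q)\le Cq ,
\]
for some section $\zeta$ of $\cL'$ over $k[\![t]\!]$.
\end{proposition}

\begin{proof}
Choose $v_1,\dots,v_r\in\cV'_x\otimes K$ whose periods form a basis of $\Per'_x$ and have orders $o_1<\dots<o_r$. In case (B), make this choice once for each possible $j'$. For large $\fp$ the $v_i$ are integral, the leading coefficients of their periods are units, and $o_r<p$.

Let $v=\sum\alpha_iv_i$, where the $\alpha_i\in W$ are not all divisible by $p$. The reduction $\zeta$ of the truncation of $y_v$ modulo $t^p$ has order at most $o_r$. By Proposition~\ref{prop:dwork},
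\[
\sum_i\sigma^\nu(\alpha_i)\,y_{\varphi v_i}=y_{\varphi v}\equiv h\cdot\zeta^q\mod(p,t^{pq}).
\]
By~\eqref{eq:deg}, the right side has order at most $Cq<pq$, so $y_{\varphi v}\ne0$. As $\sigma$ is bijective on $W$, the $r$ periods $y_{\varphi v_i}$ are linearly independent over $L$. They therefore form a basis of $\Per_x\otimes L$. Hence $y$ is a multiple of $y_{\varphi v}$ for some $v$ as above.
\end{proof}

\section{Orthogonal polynomials and the non-ordinary locus}\label{sec:main}

\subsection{Reduction of Pad\'e denominators}

We first recall some classical facts; see~\cite[Ch.~2]{NS}. Let $\Phi=\sum_{l\ge0}\psi(J^l)J^{-l-1}$ be a series over a field. An index $m$ is normal if and only if the Hankel determinant $\det(\psi(J^{i+l}))_{0\le i,l<m}$ is non-zero; the index $0$ is normal. For normal $m$, let $A_m$ be the orthogonal polynomial of degree $m$, and let $P_m$ be the polynomial part of $A_m\Phi$. Then $\rho_m=P_m/A_m$ is the $[m-1,m]$-Pad\'e approximant of $\Phi$. These objects depend only on the moments $\psi(J^l)$ with $l<2m$. If $m'<m$ are consecutive normal indices, then
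\begin{equation}\label{eq:cf}
\Phi-\rho_{m'}=O(J^{-m'-m}),\qquad \rho_m-\rho_{m'}=\frac{c_m}{A_mA_{m'}},
\end{equation}
where $c_m=P_mA_{m'}-P_{m'}A_m$ is a non-zero constant. If $m$ is the last normal index, then $\Phi=\rho_m$.

In the rest of this subsection, $W$ may be any complete discrete valuation ring with uniformizer $p$, fraction field $L$ and residue field $k$. We use the Gauss norm $|\cdot|$ on $W(\!(J^{-1})\!)[1/p]$. By Hensel's lemma, a primitive polynomial $A\in W[J]$ factors as $A=A^\circ A^\infty$, where $A^\circ$ is monic of degree $\deg\bar A$ and $A^\infty$ reduces to a non-zero constant. The roots of $A^\circ$ are integral and those of $A^\infty$ are not. A proper fraction $\rho=P/A$, with $P\in L[J]$, is thus a sum of proper fractions
\[
\rho=\frac{P^\circ}{A^\circ}+\frac{P^\infty}{A^\infty}.
\]
We put $\rho^\circ=P^\circ/A^\circ$. This is the sum of the polar parts of $\rho$ at its integral poles, so it is linear in $\rho$. Since $A^\circ$ is a unit of $W(\!(J^{-1})\!)$, we have the following.
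\begin{itemize}
\item[(a)] If $|\rho^\circ|\le1$, the reduction of $\rho^\circ$ is a proper fraction whose denominator divides $\bar A$.
\item[(b)] If $\bar A$ is not constant, then $(1/A)^\circ$ has norm $1$ and reduces to $1/\bar A$.
\end{itemize}
For (b), note that the numerator of $(1/A)^\circ$ is the inverse of $A^\infty$ in $W[J]/(A^\circ)$.

For an integral series, the reduction of Pad\'e approximants is described by a theorem of van der Poorten (see~\cite{Me}), and the case $d=0$ of the next lemma is essentially the last step of the proofs in~\cite{KZ} and~\cite{BL}. We need to allow an arbitrary rational summand with non-integral poles.

\begin{lemma}\label{lem:pade}
Let $\Phi=r/w+\Psi$, where $w\in1+pW[J]$ has degree $d$, the polynomial $r\in L[J]$ has degree $<d$, and $\Psi\in J^{-1}W[\![J^{-1}]\!]$. Suppose that $\bar\Psi$ is a rational function whose denominator in lowest terms is a monic polynomial $f$ of degree $n>0$. Scale the orthogonal polynomials of $\Phi$ to be primitive, and let $M\ge n+d$. Then there is a normal index $m\in[1,M]$ with $|c_m|\ge1$, and the largest such index satisfies
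\[
n\le m\le n+d,\qquad \bar A_m\in k^\times\cdot f,\qquad|\Psi-\rho_m^\circ|<1 .
\]
\end{lemma}

\begin{proof}
For a normal index $l$ put $\cE_l=\Psi-\rho_l^\circ$, and call $l$ \emph{good} if $|\cE_l|<1$. If $l$ is good, then $f$ divides $\bar A_l$ by (a). In particular $0$ is not good.

\emph{Step 1. A normal index $l$ is good if there is no normal index in $(l,n+d]$.}
Let $e=\deg\bar A_l$. By~\eqref{eq:cf},
\[
\cE_l+\frac rw-\frac{P_l^\infty}{A_l^\infty}=\Phi-\rho_l=O(J^{-l-n-d-1}).
\]
Multiplying by $wA_l^\infty$, which has degree $d+l-e$, we get
\begin{equation}\label{eq:gap}
wA_l^\infty\cE_l=\text{polynomial}+O(J^{-n-e-1}).
\end{equation}
Suppose that $|\cE_l|\ge1$. Choose $\lambda\in W$ with $|\lambda\cE_l|=1$, and let $\varepsilon\ne0$ be the reduction of $\lambda\cE_l$. Both $\lambda\Psi$ and $\lambda\rho_l^\circ$ are integral. So by (a), $\varepsilon$ is a proper fraction and $f\bar A_l\varepsilon$ is a polynomial. On the other hand $wA_l^\infty$ reduces to a non-zero constant, so~\eqref{eq:gap} gives $\varepsilon=O(J^{-n-e-1})$. The polynomial $f\bar A_l\varepsilon$ is therefore $O(J^{-1})$, hence zero. This is a contradiction.

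\emph{Step 2. The choice of $m$.}
By Step~1, the largest normal index $\le M$ is good. Let $m$ be the smallest normal index such that all normal indices in $[m,M]$ are good. Then $m>0$, and the preceding normal index $m'$ is not good. By Step~1, $m\le n+d$.

If $l'<l$ are consecutive normal indices and $l$ is good, then $\bar A_l$ is not constant, and by (b)
\begin{equation}\label{eq:diff}
\cE_{l'}-\cE_l=\rho_l^\circ-\rho_{l'}^\circ=c_l\Bigl(\frac1{A_lA_{l'}}\Bigr)^{\!\circ}
\end{equation}
has norm $|c_l|$. So $l'$ is good if and only if $|c_l|<1$. Hence $m$ is the largest normal index $\le M$ with $|c_m|\ge1$.

\emph{Step 3. $\bar A_m$ divides $f$.}
Take $l=m$ in~\eqref{eq:diff} and divide by $c_m$. The series $c_m^{-1}\rho_m^\circ$ is integral and reduces to a constant multiple of $\bar\Psi$. Hence $c_m^{-1}\rho_{m'}^\circ$ is integral too, and by (a) the denominator of its reduction divides $\bar A_{m'}$. By (b), the difference of these two reductions is $1/(\bar A_m\bar A_{m'})$. Multiplying by $f\bar A_{m'}$, we see that $f/\bar A_m$ is a polynomial. Since $f$ also divides $\bar A_m$, the lemma follows.
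\end{proof}

\subsection{Atkin polynomials and their moments}

Choose a rational section $\omega$ of $\cL^{-1}$ that is a generator at the poles of $J$. Enlarge $S$ so that it is a generator along the corresponding sections over $R$. At each pole $x$ choose a non-zero $y_x\in\Per_x$, and put $\eta_x=\omega(y_x)$.

\begin{definition}
The \emph{Atkin scalar product} attached to $J$ and $(y_x)_x$ is the one defined by~\eqref{eq:Phi}. The \emph{Atkin polynomials} are its orthogonal polynomials $A_m$, for normal $m$, scaled to be primitive in $R[J]$.
\end{definition}

If $\omega$ is multiplied by a rational function $u$, the second product in~\eqref{eq:Phi} is multiplied by the norm of $u$ from $K(X)$ to $K(J)$. The first product is divided by a constant multiple of this norm. So $\Phi$ does not depend on $\omega$. Below we write $\dlog u=u^{-1}du/dJ$.

\begin{proposition}\label{prop:moments}
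Let $\fp$ be large with $h\ne0$, and put $N=\lfloor pq/(2\delta)\rfloor$. Then
\begin{equation}\label{eq:split}
\Phi=-\dlog w+\Psi+O(J^{-N}),\qquad\bar\Psi=-\sum_{a\in k}\frac{\mu_a}{J-a},
\end{equation}
where $\Psi\in J^{-1}W[\![J^{-1}]\!]$, and $w\in1+pW[J]$ has degree at most $Cq$. If every $\eta_x$, scaled to have leading coefficient $1$, is integral modulo $t^{pq}$, then $w=1$.
\end{proposition}

\begin{proof}
Scaling the $y_x$ does not change $\Phi$, so we scale them as in Proposition~\ref{prop:any}. Let $\eta_x^*\in W[t]$ be the truncation of $\eta_x$ modulo $t^{pq}$. Choose a non-zero rational section $\omega_1$ of $\cL'^{-1}$ on $X_k$, and define $h_0\in k(X)$ by $\omega\circ h=h_0\omega_1^q$. Then
\begin{equation}\label{eq:h0}
\dv h_0=\dv h+\dv\omega-q\dv\omega_1 .
\end{equation}
Both $\eta_x$ and $\bar\eta_x^*$ have order at most $Cq\le pq/2$. Moreover $J^{-1}$ is a unit times a power of $t$ with exponent at most $\delta$. Hence
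\begin{equation}\label{eq:trunc}
\eta_x\in\eta_x^*\cdot\bigl(1+J^{-N}L[\![t]\!]\bigr),\qquad
\bar\eta_x^*\in h_0\zeta_x^q\cdot\bigl(1+J^{-N}k[\![t]\!]\bigr)
\end{equation}
for some $\zeta_x\in k(\!(t)\!)^\times$.

The ring $W[\![t]\!]$ is finite free over $W[\![J^{-1}]\!]$. So $\Pi=\prod_x\Nm_x(\eta_x^*)$ lies in $W[\![J^{-1}]\!]$, and its reduction has order $d_0=\sum_x\ord\bar\eta_x^*\le Cq$. By the Weierstrass preparation theorem, $\Pi$ is a unit times $J^{-d_0}w(J)$, where $w\in1+pJW[J]$. Comparing orders, we find
\[
\deg w=\sum_x\bigl(\ord\bar\eta_x^*-\ord\eta_x\bigr).
\]
This gives the bound on $\deg w$ and the last assertion.

Let $D$ be the first product in~\eqref{eq:Phi}. The divisor of $\omega$ is horizontal and does not meet the poles. So $D$ is a quotient of monic polynomials over $R$, and $\bar D$ is the analogous product on $X_k$. Thus $\Delta_0=D\Pi/w$ is a power of $J$ times a unit of $W[\![J^{-1}]\!]$, and $\dlog\Delta_0$ lies in $J^{-1}W[\![J^{-1}]\!]$. Taking norms in~\eqref{eq:trunc} and using~\eqref{eq:h0}, we obtain
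\[
\Delta=w\Delta_0\cdot\bigl(1+O(J^{-N})\bigr),\qquad
\bar\Delta_0=\zeta^q\prod_a(J-a)^{\mu_a}\cdot\bigl(1+O(J^{-N})\bigr)
\]
for some $\zeta\in k(\!(J^{-1})\!)^\times$. We take for $\Psi$ the series $-\dlog\Delta_0$, changed by an integral series that is $O(J^{-N})$ so that its reduction is exactly as stated.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
In both cases (A) and (B) there is a constant $C$ such that the following holds for all large $\fp$ with $h\ne0$.
\begin{enumerate}
\item There is a normal index $m_\fp$ with $n_\fp\le m_\fp\le Cq$ and
\[
A_{m_\fp}(J)\equiv c\cdot f_\fp(J)\mod\fp,\qquad c\ne0 .
\]
\item If $n_\fp>0$, one may take for $m_\fp$ the largest normal index $m\le Cq$ with $\ord_\fp c_m\le0$.
\item If the fibers at the poles of $J$ are tori, then $m_\fp=n_\fp$, and the monic multiple of $A_{n_\fp}$ is $\fp$-integral and reduces to $f_\fp$. Moreover, $n_\fp$ is the largest size of a Hankel determinant of $\psi$ that is a $\fp$-unit.
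\end{enumerate}
The condition $h\ne0$ holds for all large $\fp$ in case (B), and in the situation of Part~3.
\end{theorem}

\begin{proof}
If $n_\fp=0$, take $m_\fp=0$. Let $n_\fp>0$. By Proposition~\ref{prop:mult}, the $\mu_a$ are bounded independently of $\fp$. So for large $\fp$ no positive $\mu_a$ is divisible by $p$, and the denominator of $\bar\Psi$ in~\eqref{eq:split} is exactly $f_\fp$.

By~\eqref{eq:deg} and Proposition~\ref{prop:moments}, there is a constant $C$ such that $M=Cq$ is at least $n_\fp+\deg w$. For large $\fp$ we have $2M<N$. The series $\Phi$ and $-\dlog w+\Psi$ then have the same first $2M$ moments. So they have the same normal indices $m\le M$, with the same $A_m$ and $c_m$. Lemma~\ref{lem:pade} proves Parts~1 and~2.

In Part~3 we may take $\eta_x\in R[\![t]\!]^\times$. Then $w=1$, and Lemma~\ref{lem:pade} gives $m_\fp=n_\fp$. The leading coefficient of $A_{n_\fp}$ is therefore a unit. In this case the horizontal sections are integral, so~\eqref{eq:phih} gives $\bar\eta_x=h_0\zeta_x^q$ without truncation. The proof of Proposition~\ref{prop:moments} then shows that $\Phi$ is integral and that
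\[
\psi(J^l)\equiv-\sum_a\mu_aa^l\mod\fp\qquad\text{for all }l\ge0 .
\]
Hence modulo $\fp$ the Hankel determinants of size $>n_\fp$ vanish. The one of size $n_\fp$ is $\pm\prod_{\mu_a>0}\mu_a$ times the square of a Vandermonde determinant, and is non-zero.

The last assertion follows from Proposition~\ref{prop:mult}, and from the fact that $h$ does not vanish where the fiber is a torus.
\end{proof}

At CM points one can keep the monic normalization, at the cost of using finitely many scalar products.

\begin{corollary}
In case (A), suppose that the abelian quotient of the fiber at every pole of $J$ has complex multiplication. Then there are finitely many choices of $(y_x)_x$ with the following property. For each large $\fp$ with $h\ne0$, one of these choices has a $\fp$-integral monic orthogonal polynomial that reduces to $\no_\fp$.
\end{corollary}

\begin{proof}
After enlarging $K$ and $S$, each $\cH_x$ has a basis of eigenvectors for the complex multiplication, whose characters are distinct modulo every $\fp$. The image of $F$ modulo $p$ is stable under the complex multiplication, so it is spanned by $b$ of these vectors. By Part~2 of Proposition~\ref{prop:dwork} and~\eqref{eq:deg}, the period of their exterior product is non-zero and integral modulo $t^{p^2}$. Only finitely many periods arise in this way, so for large $\fp$ their leading coefficients are units. For this choice $w=1$, and hence $m_\fp=n_\fp$.
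\end{proof}

\begin{remark}
In positive genus $J$ is not injective, but the same method determines the zeros of $h$ themselves. Let $J_1,\dots,J_r$ generate the coordinate ring of $X\smallsetminus\{x\}$, and put $J=\sum u_iJ_i$ with indeterminates $u_i$. Replace $R$ by $R[u_1,\dots,u_r]$, and $W$ by the completion of $W[u_1,\dots,u_r]_{(p)}$. The proofs of Proposition~\ref{prop:moments} and Theorem~\ref{thm:main} are unchanged. Up to a non-zero factor that does not involve $J$, the polynomial $A_{m_\fp}$ then reduces to the Chow form $\prod_z\bigl(J-\sum u_iJ_i(z)\bigr)$ of the set of zeros $z\ne x$ of $h$.
\end{remark}

\subsection{The index for a Hauptmodul}

Consider case (B). We call $J$ a \emph{Hauptmodul} if $J\colon X\to\pro^1$ is Galois and, for every deck transformation $\gamma$, the family $\gamma^*G$ is $E$-linearly isogenous to $G$. This includes $\delta=1$, and it allows base curves of genus zero with elliptic points.

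Suppose that the poles of $J$ lie in $Y$ and have order $e$. At each pole there is, up to scalars, a unique non-zero period that vanishes at the pole, and we take it for $y_x$. Fix a pole $x$ and put
\[
\kappa=1+\ord_x\KS_j,\qquad\kappa'=1+\ord_x\KS_{j'} .
\]
These are the orders of the vanishing periods in $\Per_x$ and $\Per'_x$.

\begin{theorem}\label{thm:index}
In this situation, for large $\fp$ with $n_\fp>0$, the index in Part~2 of Theorem~\ref{thm:main} is
\[
m_\fp=\begin{cases}n_\fp&\text{if }h(x)=0,\\ n_\fp+(q\kappa'-\kappa)/e&\text{if }h(x)\ne0.\end{cases}
\]
\end{theorem}

\begin{proof}
The isogenies induce isomorphisms $\gamma^*\cL\simeq\cL$ that preserve vanishing periods up to scalars. The product of the norms in~\eqref{eq:Phi} is $\prod_\gamma\gamma^*\eta_{\gamma x}$, so $\Delta/\eta_x^\delta$ is a rational function on $X$. Write $\Delta$ as a monomial in $J$ times $U^\delta$, with $U\in1+J^{-1}K[\![J^{-1}]\!]$. After enlarging $S$, the series $(t^\kappa U/\eta_x)^\delta$ is a unit of $R[\![t]\!]$. Since $\delta\in R^\times$, so is $t^\kappa U/\eta_x$.

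We may take $y_x=y_v$, where $v$ generates $\ker\pi\subset\cV_x$. For large $\fp$ the leading coefficient of $y_v$ is a unit. The lattice $\varphi\cV'_x$ contains $p\cV_x$, and its image in $\cV_x/p\cV_x$ is a line. This line is $\ker\pi$ if and only if $h(x)=0$.

If $h(x)=0$, then $v\in\varphi\cV'_x$. By Proposition~\ref{prop:dwork}, $U$ is integral modulo $J^{-N}$. In this case put $w_1=1$ and $d_1=0$.

If $h(x)\ne0$, then $pv=\varphi v'$, where $v'$ is not divisible by $p$. By~\eqref{eq:FV}, the reduction of $v'$ generates $\ker\pi$, so the reduction of $y_{v'}$ modulo $t^p$ has order $\kappa'$. By Proposition~\ref{prop:dwork}, $py_v$ is integral modulo $t^{pq}$ and its reduction has order $q\kappa'$. Hence $pU$ is integral modulo $J^{-N}$, its constant term is $p$, and its reduction has order $d_1=(q\kappa'-\kappa)/e$ in $J^{-1}$. Weierstrass preparation of its truncation gives $w_1\in1+pJW[J]$ of degree $d_1$, whose leading coefficient has valuation one. All roots of $w_1$ have absolute value $|p|^{-1/d_1}$.

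In both cases
\begin{equation}\label{eq:split1}
\Phi=-\delta\dlog w_1+\Psi_1+O(J^{-N}),\qquad\Psi_1\in J^{-1}W[\![J^{-1}]\!].
\end{equation}
Subtract~\eqref{eq:split}, multiply by $ww_1$ and reduce modulo $p$. This gives $\bar\Psi_1-\bar\Psi=O(J^{-N+\deg(ww_1)})$. After decreasing $N$ by $O(q)$ we may thus assume that $\bar\Psi_1=\bar\Psi$. Apply Lemma~\ref{lem:pade} to $-\delta\dlog w_1+\Psi_1$. For $m=m_\fp$ it gives $n_\fp\le m\le n_\fp+d_1$, and it shows that $\cE=\Psi_1-\rho_m^\circ$ has norm $<1$.

Suppose that $m<n_\fp+d_1$. Then $A_m^\infty$ has degree $<d_1$, and it is congruent modulo $p$ to a unit $c\in W$. So $|A_m^\infty(a)-c|<1$ for every root $a$ of $w_1$. By~\eqref{eq:cf},
\[
A_m^\infty\cE-\delta A_m^\infty\dlog w_1-P_m^\infty=O(J^{-2}).
\]
Taking the coefficient of $J^{-1}$, we get $|\delta\sum_aA_m^\infty(a)|<1$, and hence $|\delta d_1c|<1$. This is impossible, because $\delta$ and $ed_1=q\kappa'-\kappa$ are prime to $p$.
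\end{proof}

\begin{remark}\label{rmk:monic}
Suppose that $h(x)\ne0$ and $2n_\fp>d_1$. Then no monic $\fp$-integral polynomial $A$ of degree $n_\fp$ is orthogonal to all polynomials of smaller degree. To see this, choose $0\le l<n_\fp$ such that $d_1$ divides $n_\fp+l$. Let $-1/\alpha$ be the leading coefficient of $w_1$. Every root $a$ of $w_1$ satisfies $|a^{d_1}/\alpha-1|<1$. Since $p\nmid d_1$, the sum $\sum_aA(a)a^l$ has absolute value $|\alpha|^{(n_\fp+l)/d_1}>1$. By~\eqref{eq:split1}, $\psi(AJ^l)\ne0$.

For example, take the universal elliptic curve over $X_1(5)$, and $J$ of degree one with its pole $x$ outside the cusps. At every large prime where $G_x$ is ordinary we have $n_\fp=d_1=p-1$. So the primitive normalization and the larger index in Theorem~\ref{thm:intro1} cannot be avoided for this scalar product.
\end{remark}

\section{Examples}\label{sec:ex}

\subsection{Kobayashi geodesics with a cusp}\label{sec:cusp}

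Let $\Po/\Gamma$ and $J$ be as in~\cite{BL}, and let $X$ be a finite cover of the compactified curve on which the family extends to a semi-abelian scheme. The poles of $J$ are cusps, so the fibers there are tori. Bogo and Li attach to each $j$ a twisted modular form $\Delta_j$, with weight only in the $j$-th entry, that vanishes only at the pole of $J$. Their $j$-th series of moments is $-\dlog\Delta_j$.

A power of $\Delta_j$ is a section of a power of $\cL_j^{-1}$ without zeros at finite values of $J$. Its value on the period at a pole is, up to a constant, its Fourier expansion. So our $\Delta$ is a constant times a positive rational power of $\Delta_j$, and the two scalar products are proportional. Summing over $j$ gives the same conclusion in case (A). Part~3 of Theorem~\ref{thm:main} thus gives the congruences of~\cite{BL} for large $\fp$ with no assumption of definiteness. For $\Gamma=\mathrm{SL}_2(\Z)$ we obtain Atkin's original polynomials.

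\subsection{The Shimura curve of discriminant $6$}

The full Atkin--Lehner quotient of this curve is the compact triangle curve of signature $(2,4,6)$; see~\cite{El}. Let $J$ take the values $0,1,\infty$ at the elliptic points of orders $2,4,6$. Let $X$ be the cover given by the principal congruence subgroup of level $5$, and let $G$ be the universal abelian surface. We are in case (B) with $E=\Q(\sqrt2)$, and the zeros of $h$ are the supersingular points. The function $J$ is a Hauptmodul, with $e=6$ and $\kappa=\kappa'=1$. The fiber at its pole has complex multiplication by $\Q(\sqrt{-3})$.

The series $\Delta^{1/\delta}$ solves the hypergeometric equation with exponents $(0,\frac12)$ at $0$, $(0,\frac14)$ at $1$, and $(\frac1{24},\frac5{24})$ at $\infty$. The vanishing period corresponds to $J^{-5/24}\,{}_2F_1(\frac5{24},\frac{17}{24};\frac76;J^{-1})$. Therefore
\[
\Phi=\frac{5\delta}{24J}\cdot\frac{{}_2F_1(\frac{29}{24},\frac{17}{24};\frac76;J^{-1})}{{}_2F_1(\frac5{24},\frac{17}{24};\frac76;J^{-1})}.
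\]
Gauss's continued fraction shows that all indices are normal, and gives
\[
\begin{aligned}
A_1&=28J-17,\\
A_2&=110656J^2-117832J+16031,\\
A_3&=274426880J^3-426816000J^2+167095044J-9794941.
\end{aligned}
\]
Let $f_p$ be the polynomial of the finite supersingular values of $J$, and let $n_p$ be its degree. By Theorems~\ref{thm:main} and~\ref{thm:index}, for large $p$ the polynomial $A_{m_p}$ reduces to a non-zero constant multiple of $f_p$, where
\[
m_p=n_p\quad\text{if }p\equiv5\bmod6,\qquad m_p=n_p+\frac{p-1}6\quad\text{if }p\equiv1\bmod6 .
\]
The supersingular points, weighted by the inverse of their elliptic order, have total mass $(p-1)/24$. This determines $f_p$ for the small primes in the table, and the formula for $m_p$ already holds for them.
\[
\begin{array}{cccc}
\toprule
p&f_p&m_p&A_{m_p}\bmod p\\
\midrule
7&J-1&2&-(J-1)\\
11&J-1&1&6(J-1)\\
13&J&3&-J\\
17&J&1&11J\\
23&J(J-1)&2&3J(J-1)\\
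\bottomrule
\end{array}
\]

\end{document}
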